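\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{PropIntro}[ThmIntro]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Diffusive groups with walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group on which a simple random walk is diffusive, at least along a subsequence of times. We prove that if $G$ acts with unbounded orbits on a CAT(0) cube complex, possibly of infinite dimension, then a finite index subgroup of $G$ maps onto $\Z$. Consequently, a torsion or simple group with such an action has no quasi-isometric embedding into a Hilbert space. The obstruction to diffusivity comes from a central limit theorem for cocycles whose tails are lighter than Gaussian.
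\end{abstract}
\maketitle

\section{Introduction}

After $n$ steps, a simple random walk on an infinite finitely generated group is at expected distance at least $c\sqrt n$ from its starting point \cite{LP}. This order of magnitude is attained by $\Z$, by all infinite polycyclic groups, and by the lamplighter group $(\Z/2\Z)\wr\Z$. Each of these groups is \emph{virtually indicable}: it has a finite index subgroup which maps onto $\Z$. Our subject is the following question.\smallskip

\emph{Must an infinite finitely generated group with a diffusive random walk be virtually indicable?}\smallskip

The closest earlier result is due to Erschler and Ozawa \cite{EO}. They assume that for \emph{every} $c>0$, the probability of being within distance $c\sqrt n$ of the origin at time $n$ does not tend to zero. They deduce Shalom's Property $H_{\rm FD}$, which forces an infinite amenable group to be virtually indicable \cite{Sh2}. An upper bound on the expected distance gives no such information for small $c$.

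We answer the question positively for all groups without Property FW, that is, for all groups which act with unbounded orbits on some CAT(0) cube complex. For groups with Property FW we obtain only a geometric criterion, so the question in full generality is not settled here.

We first fix the terminology. Throughout, $G$ is a group with a finite symmetric generating subset $S$ and word length $|\cdot|$, and $\mu$ is a symmetric probability measure with support $S$.\smallskip

\noindent{\bf Diffusive group.}
Let $X_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. We call $G$ \emph{diffusive} if, for some choice of $S$ and $\mu$,
$$\liminf_{n\to\infty}\frac{\E|X_n|}{\sqrt n}<\infty .$$

\noindent{\bf Property FW.}
A \emph{Schreier graph} of $G$ is a transitive right $G$-set $Y$, in which $y$ and $ys$ are joined by an edge whenever $s\in S$ and $ys\neq y$. The group $G$ has \emph{Property FW} if each of its Schreier graphs has at most one end. Equivalently, every action of $G$ on a CAT(0) cube complex has bounded orbits; see \cite{C1} for this and other characterizations.\smallskip

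\noindent{\bf Cocycle.}
Let $(\HH,\pi)$ be an orthogonal representation of $G$. A \emph{cocycle} is a map $b\colon G\to\HH$ with $b(gh)=b(g)+\pi(g)b(h)$. Cocycles form a Hilbert space for the norm $\|b\|_\mu^2=\sum_s\mu(s)\|b(s)\|^2$. A \emph{coboundary} is a cocycle of the form $\partial v(g)=\pi(g)v-v$, and an \emph{almost coboundary} is a limit of coboundaries.\smallskip

Here is our main result.

\begin{ThmIntro}[Theorem \ref{thm:main}]\label{ThmIntro:main}
A diffusive group is virtually indicable if and only if it does not have Property FW.
\end{ThmIntro}

Many amenable groups fail Property FW without being virtually indicable. Examples include Grigorchuk's torsion groups \cite{Gri}, the derived subgroups of topological full groups of minimal subshifts \cite{Mat,JM}, and Nekrashevych's simple groups of intermediate growth \cite{Nek}.

The argument is easiest to describe when $G$ has a Schreier graph which is a line. Place a particle at each vertex and move all the particles by the same random element $X_n$. Each particle travels a distance of order $\sqrt n$, which is compatible with diffusivity. But $|X_n|$ is at least the \emph{largest} of these displacements. If $G$ is not virtually indicable, then two typical particles turn out to move independently in the limit. Hence, for a single typical value of $X_n$, the displacements of the particles fill out an entire Gaussian distribution, and the largest is much bigger than $\sqrt n$. A general Schreier graph with several ends need not resemble a line. We show that diffusivity forces it to contain long pieces which do.

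The proof is divided into three propositions.

\subsection{Cocycles with light tails}
Let $G$ act on the right on a probability space $(\Omega,m)$, preserving $m$. It acts on the real spaces $L^p(\Omega)$ by $\pi(g)f(\omega)=f(\omega g)$. A cocycle $c\colon G\to L^2(\Omega)$ is \emph{bounded} if it takes its values in $L^\infty(\Omega)$. More generally, we say that it has \emph{light tails} if
$$\liminf_{p\to\infty}\frac{\max_{s\in S}\|c(s)\|_p}{\sqrt p}=0 .$$

\begin{PropIntro}\label{PropIntro:clt}
Assume that $G$ is not virtually indicable, and that it has a cocycle with light tails which is not an almost coboundary. Then $|X_n|/\sqrt n\to\infty$ in probability.
\end{PropIntro}

The martingale central limit theorem and the absence of invariant vectors in a tensor square are used in \cite{EO} to show that the Hilbert norm of a cocycle concentrates along the walk. We use the same two tools to find the distribution of the function $c(X_n)$ on $\Omega$. Obtaining such a distribution from the motion of two points is a familiar method for stochastic flows \cite{DKK}. A maximum over many coordinates also governs the speed of the diagonal products with dihedral lamps in \cite{BZ}.

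\subsection{Conducting graphs}
Let $Y$ be a connected graph of bounded degree. The \emph{energy} of $f\colon Y\to\R$ is $\En(f)=\sum (f(x)-f(y))^2$, where the sum runs over the edges $\{x,y\}$. A \emph{condenser} in $Y$ is a pair $(A,B)$ of disjoint non-empty subsets such that $U=Y\setminus(A\cup B)$ is finite. Its \emph{volume} is $|U|$, its \emph{width} is $r=d(A,B)$, and its \emph{capacity} is
$$\capa(A,B)=\inf\{\En(f):\ f=0\text{ on }A,\ f=1\text{ on }B\}.$$
For $r\geqslant2$, the function $\min\{1,d(\cdot,A)/r\}$ shows that the capacity is at most a constant times $|U|/r^2$. We call a graph, or a family of graphs, \emph{conducting} if this bound is sharp: for some $\delta>0$, it contains condensers of arbitrarily large width with
\begin{equation}\label{eq:conducting}
\capa(A,B)\geqslant\delta\,\frac{|U|}{r^2}.
\end{equation}

\begin{PropIntro}\label{PropIntro:cocycle}
If the family of Schreier graphs of $G$ is conducting, then $G$ has a bounded cocycle which is not an almost coboundary.
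\end{PropIntro}

\begin{PropIntro}\label{PropIntro:ends}
Assume that $\liminf_n\E|X_n|/\sqrt n<\infty$. Then every Schreier graph of $G$ with more than one end is conducting.
\end{PropIntro}

\subsection{Applications}
The question above has a positive answer in several familiar classes of groups.

\begin{cor}\label{cor:classes}
An infinite diffusive group $G$ is virtually indicable in each of the following cases:
\begin{itemize}
\item[(i)] $G$ acts with unbounded orbits on a CAT(0) cube complex;
\item[(ii)] $G$ is a group of interval exchange transformations;
\item[(iii)] $G$ is a group of permutations of $\Z$, each of bounded displacement;
\item[(iv)] some Schreier graph of $G$ is quasi-isometric to a finitely generated, amenable, virtually indicable group.
\end{itemize}
In particular, among diffusive groups, virtual indicability and Property FW are quasi-isometry invariants.
\end{cor}

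Cornulier, Tessera and Valette conjectured that a finitely generated group which embeds quasi-isometrically into a Hilbert space is virtually abelian \cite{CTV}. This is known for solvable groups \cite{CTV,CT}. A group with such an embedding is diffusive, and we obtain the following part of the conjecture.

\begin{cor}\label{cor:hilbert}
Let $G$ be a finitely generated group without Property FW which embeds quasi-isometrically into a Hilbert space. Then $G$ is virtually indicable. In particular, $G$ is neither torsion nor simple, and if $G$ is just infinite, then it is virtually abelian.
\end{cor}

\subsection{Organization}
Section \ref{sec:prelim} collects facts about harmonic cocycles, limit theorems and capacities. The three propositions are proved in \S\S\ref{sec:clt}--\ref{sec:ends}. In \S\ref{sec:main}, we deduce Theorem~\ref{ThmIntro:main} and the corollaries. The last section describes what is left open.

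\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic cocycles}
The material of this subsection is standard, see \cite{Sh2,NP,Oz,EO}. We include the short proofs.

Let $(\HH,\pi)$ be an orthogonal representation, and let $P=\sum_s\mu(s)\pi(s)$. This is a self-adjoint contraction, and $\|\partial v\|_\mu^2=2\langle(1-P)v,v\rangle$. In particular, the vectors fixed by $P$ are $G$-invariant.

A cocycle $b$ is \emph{harmonic} if $\sum_s\mu(s)b(s)=0$. Since $\pi(s^{-1})b(s)=-b(s^{-1})$ and $\mu$ is symmetric,
$$\langle b,\partial v\rangle_\mu=-2\Big\langle\sum_s\mu(s)b(s),v\Big\rangle .$$
Thus every cocycle is, in a unique way, the sum of an almost coboundary and a harmonic cocycle. The latter is its \emph{harmonic part}.

\begin{lem}\label{lem:growth}
If $b$ is harmonic, then $\E\|b(X_n)\|^2=n\|b\|_\mu^2$. If $a$ is an almost coboundary, then $\E\|a(X_n)\|^2=o(n)$.
\end{lem}
\begin{proof}
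In the first case, $b(X_n)$ is a martingale with increments $\pi(X_k)b(s_{k+1})$, which gives the equality. For the second, note that $1-t^n\leqslant n(1-t)$ on $[-1,1]$. Hence
$$\E\|\partial v(X_n)\|^2=2\langle(1-P^n)v,v\rangle\leqslant n\|\partial v\|_\mu^2 .$$
For fixed $n$, this inequality extends by continuity to all almost coboundaries. Applied to $a-\partial v$, it yields
$$\big(\E\|a(X_n)\|^2\big)^{1/2}\leqslant 2\|v\|+\sqrt n\,\|a-\partial v\|_\mu ,$$
and $\|a-\partial v\|_\mu$ can be made arbitrarily small.
\end{proof}

Denote by $\HH_0$ the space of vectors orthogonal to all finite dimensional invariant subspaces of $\HH$. The representation $\HH_0\otimes\HH_0$ has no non-zero invariant vector. Indeed, such a vector would give a non-zero Hilbert--Schmidt operator $T$ on $\HH_0$ commuting with $\pi$, and $T^*T$ would have a non-zero finite dimensional eigenspace.

\begin{lem}\label{lem:wm}
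If $G$ is amenable and not virtually indicable, then every harmonic cocycle takes its values in $\HH_0$.
\end{lem}
\begin{proof}
Let $b'$ be the projection of the cocycle to a finite dimensional invariant subspace $V$. It is a harmonic cocycle, and it defines an affine isometric action of $G$ on $V$. The image of $G$ in the isometry group of $V$ is finitely generated, linear and amenable, so it is virtually solvable by the Tits alternative \cite{Ti}. An infinite finitely generated virtually solvable group is virtually indicable. Therefore the image is finite, and the action has a fixed point. So $b'$ is a harmonic coboundary, that is, $b'=0$.
\end{proof}

\subsection{Two limit theorems}
Let $G$ act on a probability space $(Z,\nu)$, preserving $\nu$. For $\varphi\in L^1(Z)$, we write $\overline\varphi$ for the conditional expectation of $\varphi$ with respect to the $G$-invariant sets. On $L^2(Z)$, this is the orthogonal projection onto the invariant vectors.

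\begin{lem}\label{lem:ergodic}
For every $\varphi\in L^1(Z)$, the averages $\frac1n\sum_{k<n}\varphi(zX_k)$ converge to $\overline\varphi(z)$ in $L^1(\nu\otimes\PP)$.
\end{lem}
\begin{proof}
By density and linearity, we may assume that $\varphi\in L^2(Z)$ and $\overline\varphi=0$. The square of the $L^2$-norm of the average equals $n^{-2}\sum_{k,l<n}\langle P^{|k-l|}\varphi,\varphi\rangle$. The functions $n^{-2}\sum_{k,l<n}t^{|k-l|}$ are bounded by $1$ and tend to $0$ on $[-1,1)$. The spectral measure of $\varphi$ has no atom at $1$, so dominated convergence applies.
\end{proof}

We use the following special case of the martingale central limit theorem.

\begin{thm}[{\cite[Corollary 3.1]{HH}}]\label{thm:mclt}
Let $(D_k)_{k\geqslant1}$ be identically distributed, square integrable martingale differences for a filtration $(\mathcal F_k)_{k\geqslant0}$. Suppose that $\frac1n\sum_{k<n}\E[D_{k+1}^2\mid\mathcal F_k]$ converges in probability to a constant $\tau>0$. Then $(D_1+\dots+D_n)/\sqrt n$ converges in law to a centered Gaussian variable of variance $\tau$.
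\end{thm}

The Lindeberg condition required in \cite{HH} is automatic here, because the $D_k$ have a common square integrable law.

\subsection{Capacities}
We write $[A]_r$ for the closed $r$-neighborhood of a set $A$. If $f$ varies by at least $a$ between the endpoints of a simple path of length $\ell$, then the edges of this path contribute at least $a^2/\ell$ to $\En(f)$, by the Cauchy--Schwarz inequality. In particular, a condenser of width $r$ satisfies
\begin{equation}\label{eq:path}
\capa(A,B)\geqslant 1/r .
\end{equation}
So (\ref{eq:conducting}) holds, with $\delta=1/C$, as soon as $|U|\leqslant Cr$.

The next lemma uses the usual comparison of energies under a quasi-isometry, as in \cite{Kan}.

\begin{lem}\label{lem:qi}
Let $Y$ and $Y'$ be quasi-isometric connected graphs of bounded degree. If $Y$ is conducting, then so is $Y'$.
\end{lem}
\begin{proof}
There are $K\geqslant1$ and $K$-Lipschitz maps $\phi\colon Y'\to Y$ and $\psi\colon Y\to Y'$, with fibers of cardinality at most $K$, such that $d(\phi\psi(y),y)\leqslant K$ for all $y$. For each edge of $Y$, join the $\psi$-images of its endpoints by a path of length at most $K$. Each edge of $Y'$ is used a bounded number of times. Hence $\En(f\circ\psi)\leqslant K'\En(f)$ for some constant $K'$ and all $f\colon Y'\to\R$.

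Let $(A,B)$ be a condenser in $Y$ of width $r>2K$ which satisfies (\ref{eq:conducting}). Put $A'=\phi^{-1}([A]_K)$ and $B'=\phi^{-1}([B]_K)$. These sets contain $\psi(A)$ and $\psi(B)$, respectively. They form a condenser of volume $|U'|\leqslant K|U|$, whose width $r'$ satisfies $r\leqslant Kr'+2K\leqslant3Kr'$. Therefore
$$\capa(A',B')\geqslant\frac{\capa(A,B)}{K'}\geqslant\frac{\delta}{9K^3K'}\cdot\frac{|U'|}{r'^2},$$
and $r'\to\infty$ as $r\to\infty$.
\end{proof}

\begin{lem}\label{lem:slabs}
The Cayley graphs of a finitely generated, amenable, virtually indicable group $H$ are conducting.
\end{lem}
\begin{proof}
By Lemma \ref{lem:qi}, we may pass to a finite index subgroup and change the generators. So assume that there are a homomorphism $\chi\colon H\to\Z$ and a generator $t$ with $\chi(t)=1$. Let $d$ be the maximum of $|\chi|$ on the generators.

Fix an integer $r\geqslant1$ and put $\ell=dr+1$. Amenability provides a non-empty finite set $F$ with $|[F]_r|\leqslant2|F|$. Choose $A\subseteq F$ on which $\chi$ is constant modulo $2\ell$, with $|A|\geqslant|F|/(2\ell)$. Let $B$ be the complement of $[A]_r$. The condenser $(A,B)$ has width $r+1$ and volume $|U|\leqslant2|F|$.

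The paths $x,xt,\dots,xt^\ell$, for $x\in A$, are pairwise disjoint, since $\chi(xt^j)$ modulo $2\ell$ determines $j$. They end in $B$, because $d(xt^\ell,A)\geqslant\ell/d>r$. Hence
\[\capa(A,B)\geqslant\frac{|A|}{\ell}\geqslant\frac{|U|}{4\ell^2}\geqslant\frac{|U|}{4d^2(r+1)^2}.\qedhere\]
\end{proof}

\section{Proof of Proposition \ref{PropIntro:clt}}\label{sec:clt}

Suppose first that $G$ is not amenable. By Kesten's theorem \cite{Kes}, there is $\rho<1$ with $\PP(X_n=g)\leqslant\rho^n$ for all $g$ and $n$. For $\eps>0$ small enough,
\begin{equation}\label{eq:kesten}
\PP(|X_n|\leqslant\eps n)\leqslant(|S|+1)^{\eps n}\rho^n\longrightarrow0,
\end{equation}
and the conclusion holds. From now on, $G$ is amenable.

Let $c\colon G\to\HH=L^2(\Omega,m)$ be the given cocycle, and let $b$ be its harmonic part. By hypothesis, $b\neq0$. Consider the function
$$q=\sum_s\mu(s)\,b(s)^2\in L^1(\Omega).$$
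We may assume that $\overline q=1$. Indeed, choose $a>0$ such that the invariant set $E=\{\overline q\geqslant a\}$ has positive measure, and equip $E$ with the normalized measure. The map $f\mapsto\overline q^{\,-1/2}f|_E$ is equivariant and bounded from $L^p(\Omega)$ to $L^p(E)$, uniformly in $p\geqslant2$. So it preserves harmonic cocycles, almost coboundaries, and the property of having light tails. It suffices to replace $c$ by its image under this map.

The function
$$\theta(\omega,\omega')=\sum_s\mu(s)\,b(s)(\omega)\,b(s)(\omega')$$
belongs to $\HH_0\otimes\HH_0\subseteq L^2(\Omega\times\Omega)$ by Lemma \ref{lem:wm}. This closed subspace is invariant under the diagonal action and contains no non-zero invariant vector. Hence $\overline\theta=0$.

\begin{lem}\label{lem:twopoints}
Let $\omega$ and $\omega'$ have law $m$, and be independent of each other and of the walk. Then
$$\frac1{\sqrt n}\big(c(X_n)(\omega),\,c(X_n)(\omega')\big)$$
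converges in law to a pair of independent standard Gaussian variables.
\end{lem}
\begin{proof}
By Lemma \ref{lem:growth}, $(c-b)(X_n)(\omega)/\sqrt n$ tends to $0$ in $L^2(m\otimes\PP)$. It is therefore enough to prove the statement for $b$.

Fix $(\alpha,\beta)\neq(0,0)$. The cocycle relation gives
$$\alpha\, b(X_n)(\omega)+\beta\, b(X_n)(\omega')=D_1+\dots+D_n,$$
where
$$D_{k+1}=\alpha\, b(s_{k+1})(\omega X_k)+\beta\, b(s_{k+1})(\omega'X_k).$$
The pair $(\omega X_k,\omega'X_k)$ has law $m\otimes m$ and is independent of $s_{k+1}$. So the $D_k$ are identically distributed and square integrable. Let $\mathcal F_k$ be generated by $\omega,\omega',s_1,\dots,s_k$. Since $b$ is harmonic, $\E[D_{k+1}\mid\mathcal F_k]=0$. Moreover,
$$\E[D_{k+1}^2\mid\mathcal F_k]=\alpha^2q(\omega X_k)+\beta^2q(\omega'X_k)+2\alpha\beta\,\theta(\omega X_k,\omega'X_k).$$
Apply Lemma \ref{lem:ergodic} to $q$ on $\Omega$, and to $\theta$ on $\Omega\times\Omega$. It shows that the averages of these conditional variances converge in probability to $\alpha^2+\beta^2$. The lemma now follows from Theorem \ref{thm:mclt} and the Cram\'er--Wold device.
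\end{proof}

Fix $p\geqslant2$ such that $L_p=\max_{s\in S}\|c(s)\|_p$ is finite. Let $\gamma$ be the probability that a standard Gaussian variable exceeds $\sqrt p$. Then
$$\gamma\geqslant\frac1{\sqrt{2\pi}}\,e^{-(\sqrt p+1)^2/2}\geqslant\frac13\,e^{-2p}.$$
Consider the following random variable, which depends on the walk alone:
$$Z_n=m\big\{\omega:\ c(X_n)(\omega)>\sqrt{pn}\,\big\}.$$
By Fubini's theorem and Lemma \ref{lem:twopoints}, $\E Z_n\to\gamma$ and $\E Z_n^2\to\gamma^2$. Thus $Z_n\to\gamma$ in probability. With probability tending to $1$, we then have
$$\|c(X_n)\|_p\geqslant\sqrt{pn}\,(\gamma/2)^{1/p}\geqslant\frac{\sqrt{pn}}{20}.$$
On the other hand, $G$ acts on $L^p(\Omega)$ by isometries, so $\|c(g)\|_p\leqslant L_p|g|$ for all $g$. Consequently,
$$\PP\left(\frac{|X_n|}{\sqrt n}\geqslant\frac{\sqrt p}{20L_p}\right)\longrightarrow1 .$$
As $c$ has light tails, $\sqrt p/L_p$ takes arbitrarily large values. This proves Proposition~\ref{PropIntro:clt}.

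\section{Proof of Proposition \ref{PropIntro:cocycle}}\label{sec:cocycle}

The cocycle is a local limit, in the sense of Benjamini and Schramm \cite{BS2}, of the gradients of distance functions.

Let $\Omega$ be the compact metrizable space of all functions $\omega\colon G\to\Z$ with $\omega(e)=0$ and $|\omega(gs)-\omega(g)|\leqslant1$ for $g\in G$ and $s\in S$. The formula
$$(\omega g)(x)=\omega(gx)-\omega(g)$$
defines a right action of $G$ by homeomorphisms. The functions $c(g)(\omega)=\omega(g)$ are continuous and satisfy the cocycle relation. We have to find an invariant probability measure on $\Omega$ for which $c$ is not an almost coboundary.

Let $(A,B)$ be a condenser of width $r\geqslant16$ in a Schreier graph $Y$, satisfying (\ref{eq:conducting}). Put $h(y)=d(y,A)$ and $\Lambda_l=\{h=l\}$. The sets $\Lambda_1,\dots,\Lambda_{r-1}$ are disjoint subsets of $U$. So there are integers $1\leqslant i\leqslant r/4$ and $3r/4\leqslant j\leqslant r-1$ with
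$$|\Lambda_i|\leqslant 8|U|/r,\qquad|\Lambda_j|\leqslant 8|U|/r .$$
Let $F=\{i\leqslant h\leqslant j\}\subseteq U$. A point of $F$ with a neighbor outside $F$ lies in $\Lambda_i\cup\Lambda_j$. Hence, for all $s\in S$,
\begin{equation}\label{eq:folner}
|Fs\vartriangle F|\leqslant32|U|/r .
\end{equation}
For $y\in Y$, define $\omega_y\in\Omega$ by $\omega_y(g)=h(yg)-h(y)$. Then $\omega_{yg}=\omega_yg$. The measure
$$m_{A,B}=\frac1{|U|}\sum_{y\in F}\delta_{\omega_y}$$
has mass at most $1$. Choose a sequence of such condensers, with the same constant $\delta$ and with $r\to\infty$, along which these measures converge weakly to a measure $m$. By (\ref{eq:folner}), $m$ is $G$-invariant.

We claim that for every continuous function $v\colon\Omega\to\R$,
\begin{equation}\label{eq:gap}
\sum_{s\in S}\int_\Omega\big(c(s)-\partial v(s)\big)^2\,dm\geqslant\frac\delta{16}.
\end{equation}
Consider a condenser of the sequence with $r\geqslant8\|v\|_\infty$, and put $f(y)=h(y)-v(\omega_y)$. Then
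$$f(ys)-f(y)=\big(c(s)-\partial v(s)\big)(\omega_y).$$
Moreover, $f\leqslant3r/8$ on $\Lambda_i$ and $f\geqslant5r/8$ on $\Lambda_j$. Define $\tilde f$ to be $0$ on $\{h<i\}$, to be $1$ on $\{h>j\}$, and set
$$\tilde f=\min\Big\{1,\max\Big\{0,\frac{f-3r/8}{r/4}\Big\}\Big\}\quad\text{on }F.$$
This function equals $0$ on $A\cup\Lambda_i$ and $1$ on $B\cup\Lambda_j$. Only edges with both endpoints in $F$ contribute to its energy. Therefore
\begin{align*}
\delta\,\frac{|U|}{r^2}\leqslant\En(\tilde f)&\leqslant\frac{16}{r^2}\sum_{s\in S}\sum_{y\in F}\big(f(ys)-f(y)\big)^2\\
&=\frac{16|U|}{r^2}\sum_{s\in S}\int_\Omega\big(c(s)-\partial v(s)\big)^2\,dm_{A,B}.
\end{align*}
The integrands are continuous, so (\ref{eq:gap}) follows by passing to the limit.

Taking $v=0$ shows that $m\neq0$. Continuous functions are dense in $L^2(\Omega,m)$, so (\ref{eq:gap}) holds for all $v\in L^2(\Omega,m)$. After normalizing $m$, we see that $c$ is a bounded cocycle at positive distance from the coboundaries. This proves Proposition~\ref{PropIntro:cocycle}.

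\section{Proof of Proposition \ref{PropIntro:ends}}\label{sec:ends}

We smooth the indicator function of one side of a cut by the random walk, as in Ledoux's proof of Buser's inequality \cite{Led}. Diffusivity will make the region where the smoothed function passes from $0$ to $1$ both long and of small volume.

Choose $K\geqslant1$ such that $\E|X_n|\leqslant K\sqrt n$ for infinitely many $n$, and let $n\geqslant1$ be one of these times. We first check that
\begin{equation}\label{eq:earlier}
\E|X_k|\leqslant3K\sqrt n\qquad\text{for all }k\leqslant n.
\end{equation}
Let $j\leqslant n$, and let $x,x',z$ be independent with laws $\mu^{*j}$, $\mu^{*j}$, $\mu^{*(n-j)}$. Both $xz$ and $x'z$ have the law of $X_n$, while $(xz)(x'z)^{-1}$ has the law of $X_{2j}$. So $\E|X_{2j}|\leqslant2\E|X_n|$. One more step changes the length by at most $1$, which gives (\ref{eq:earlier}).

Let $Y$ be a Schreier graph with more than one end. It contains an infinite set $W$ with infinite complement, such that only finitely many edges leave $W$. Let $w$ be the indicator function of $W$. As before, put $\pi(g)f(y)=f(yg)$ and $P=\sum_s\mu(s)\pi(s)$. The number $\kappa=\max_{s\in S}\|\pi(s)w-w\|_1$ is finite and positive, and $\|\pi(g)w-w\|_1\leqslant\kappa|g|$ for all $g$. Since $P^kw=\E\,\pi(X_k)w$, we get
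\begin{equation}\label{eq:flux}
\|P^kw-w\|_1\leqslant\kappa\,\E|X_k| .
\end{equation}

Now let
$$u=\frac1n\sum_{k<n}P^kw .$$
This function takes its values in $[0,1]$ and agrees with $w$ outside a finite set. Hence $A=\{u\leqslant1/4\}$ and $B=\{u\geqslant3/4\}$ are non-empty and form a condenser. We have $|u-w|>1/4$ on $U=Y\setminus(A\cup B)$. So (\ref{eq:earlier}) and (\ref{eq:flux}) give
\begin{equation}\label{eq:volume}
|U|\leqslant4\|u-w\|_1\leqslant12\kappa K\sqrt n .
\end{equation}

To estimate the width $r$, let $\mu_0=\min_{s\in S}\mu(s)$. Only finitely many of the differences $u(ys)-u(y)$ are non-zero, so summation by parts is legitimate:
$$\mu_0\,\En(u)\leqslant\frac12\sum_{y,s}\mu(s)\big(u(ys)-u(y)\big)^2=\sum_yu(y)\big(u(y)-Pu(y)\big).$$
Since $u-Pu=(w-P^nw)/n$ and $0\leqslant u\leqslant1$, the right-hand side is at most $\kappa K/\sqrt n$ by (\ref{eq:flux}). Along a shortest path from $A$ to $B$, the function $u$ increases by at least $1/2$, so $\En(u)\geqslant1/(4r)$. Thus
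\begin{equation}\label{eq:width}
r\geqslant\frac{\mu_0\sqrt n}{4\kappa K}.
\end{equation}
By (\ref{eq:volume}) and (\ref{eq:width}), we have $|U|\leqslant Cr$ with $C=48\kappa^2K^2/\mu_0$, and $r\to\infty$ as $n\to\infty$. In view of (\ref{eq:path}), the graph $Y$ is conducting. This proves Proposition~\ref{PropIntro:ends}.

\section{Main result: proof of Theorem \ref{ThmIntro:main}, and applications}\label{sec:main}

Theorem \ref{ThmIntro:main} is the equivalence of the first two conditions below.

\begin{thm}\label{thm:main}
For a diffusive group $G$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $G$ is virtually indicable;
\item[(2)] $G$ does not have Property FW;
\item[(3)] the Cayley graph of $G$ is conducting;
\item[(4)] the family of Schreier graphs of $G$ is conducting;
\item[(5)] $G$ has a cocycle with light tails which is not an almost coboundary.
\end{itemize}
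\end{thm}
\begin{proof}
Fix $S$ and $\mu$ for which $\liminf_n\E|X_n|/\sqrt n<\infty$. By (\ref{eq:kesten}), $G$ is amenable.

Assume (1). Let $G_1$ be a finite index subgroup which maps onto $\Z$, with kernel $N$. The group $G_1/N\cong\Z$ acts freely by automorphisms on the Schreier graph $N\backslash G$, with finitely many orbits. So this graph has two ends, and (2) holds. Lemma \ref{lem:slabs} shows that (3) holds as well.

Condition (2) implies (4) by Proposition \ref{PropIntro:ends}. Condition (3) implies (4) because the Cayley graph is a Schreier graph. Next, (4) implies (5) by Proposition \ref{PropIntro:cocycle}, since a bounded cocycle has light tails.

Finally, suppose that (5) holds and (1) fails. Proposition \ref{PropIntro:clt} gives $|X_n|/\sqrt n\to\infty$ in probability. Then $\E|X_n|/\sqrt n\to\infty$, a contradiction.
\end{proof}

\subsection{Classes of groups}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
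In case (i), $G$ does not have Property FW. The same is true in case (ii), by Cornulier's theorem that a group of interval exchange transformations with Property FW is finite \cite{C2}. In case (iv), the Schreier graph in question is conducting by Lemmas \ref{lem:slabs} and \ref{lem:qi}. Theorem \ref{thm:main} applies in all three cases.

In case (iii), let $d$ bound the displacements of the generators. The orbits of $G$ do not have uniformly bounded size: otherwise $G$ would be finite, since it has finitely many homomorphisms to any given finite symmetric group. We can therefore find an orbit $Y$ and points $a<b$ of $Y$ with $b-a$ as large as we wish. The condenser formed by $A=Y\cap(-\infty,a]$ and $B=Y\cap[b,\infty)$ has volume at most $b-a$ and width at least $(b-a)/d$. By (\ref{eq:path}), condition (4) of Theorem~\ref{thm:main} holds.

The last assertion follows from Lemma \ref{lem:qi} and the equivalence of (1), (2) and (3).
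\end{proof}

\subsection{Embeddings into a Hilbert space}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
A non-amenable finitely generated group contains a quasi-isometrically embedded binary tree \cite{BS1}, and this tree does not embed quasi-isometrically into a Hilbert space \cite{Bou}. So $G$ is amenable. By Gromov's averaging argument \cite[\S4]{CTV}, the embedding can then be chosen equivariant: there are a cocycle $b$ in an orthogonal representation and a constant $C$ such that $|g|\leqslant C\|b(g)\|+C$ for all $g$. Lemma \ref{lem:growth} gives $\E\|b(X_n)\|^2=O(n)$, so $G$ is diffusive. By Theorem \ref{thm:main}, it is virtually indicable.

In particular, $G$ has an element of infinite order and a proper subgroup of finite index, so it is neither torsion nor simple. It also has a normal subgroup $G_1$ of finite index with infinite abelianization. The subgroup $[G_1,G_1]$ is normal of infinite index in $G$. If $G$ is just infinite, this subgroup is trivial, and $G$ is virtually abelian.
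\end{proof}

\section{Open problems}

The following points are not resolved by our arguments.

\begin{itemize}
\item Is there an infinite diffusive group with Property FW? By Theorem \ref{ThmIntro:main}, this is exactly what remains of the question in the introduction.\smallskip

\item Does every infinite diffusive group satisfy condition (5) of Theorem \ref{thm:main}? Every infinite finitely generated amenable group has a non-zero harmonic cocycle, see \cite{Sh1,Oz}. Realized in the associated Gaussian action, this cocycle has $L^p$-norms of order exactly $\sqrt p$. Condition (5) asks for an improvement by an arbitrarily slowly growing factor.\smallskip

\item Does every diffusive group have Property $H_{\rm FD}$? We do not know this even for groups without Property FW.\smallskip

\item Prove the conjecture of \cite{CTV} for all groups acting properly on a CAT(0) cube complex. Corollary \ref{cor:hilbert} reduces this to the virtually indicable ones.
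\end{itemize}

\end{document}
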